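# A short proof of the nonrelativistic limit for the nonlinear Dirac equation on graphs with localized nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Borrelli, Carlone and Tentarelli on the nonrelativistic limit of bound states of the nonlinear Dirac equation on noncompact metric graphs, with the nonlinearity localized on the compact core. Convergence follows from one integration by parts in a first order system. Existence, multiplicity and the uniform bound on the action follow from one explicit family of test spinors. The proof covers every power $p>2$, whereas the original one requires $p<6$.

## 1. Introduction

The nonlinear Dirac equation (NLDE) on networks was proposed in [18] as a model for solitons in branched structures. Its variational study began with Borrelli, Carlone and Tentarelli [3], who considered

$$\mathcal D\psi-\chi_{\mathcal K}|\psi|^{p-2}\psi=\omega\psi,\qquad \mathcal D=-ic\,\sigma_1\frac{d}{dx}+mc^2\sigma_3, \tag{1}$$

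on a noncompact metric graph $\mathcal G$ with compact core $\mathcal K$. They found infinitely many bound states for every $\omega\in(-mc^2,mc^2)$. Their main theorem says that, for $2<p<6$ and suitable frequencies, these states converge as $c\to\infty$ to bound states of the nonlinear Schrödinger equation (NLSE)

$$-u''-2m\chi_{\mathcal K}|u|^{p-2}u=\lambda u. \tag{2}$$

The proof in [3] adapts a strategy of Esteban and Séré [11]. It estimates linking levels in the form domain of $\mathcal D$. It then obtains an $L^2$ bound from the spectral projections and an $H^1$ bound from Gagliardo–Nirenberg inequalities, which is where $p<6$ enters. Finally, it derives a second order equation for the upper components and shows that they form a nonvanishing Palais–Smale sequence for (2). This requires estimates on vertex terms and on the derivative of the nonlinearity, separately for $p<4$ and $p\ge4$.

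The limit with prescribed $L^2$ norm was later studied in [13, 6], again for $p<6$. The closest recent work is that of Gu, Ruzhansky, Wei and Yang [12], where the nonlinearity acts on the whole graph. They show that bounded action implies an $H^1$ bound, for a class of nonlinearities containing all powers $p\ge3$. They control the ground state level through maxima over fibers in the form domain.

The proof given here rests on two observations.

- If the lower component is multiplied by $ic$, then (1) becomes a first order system which is regular at $c=\infty$ and whose vertex conditions do not depend on $c$. One identity for this system, formula (14), yields the a priori bound, the nontriviality of the limit and the strong convergence. The nonlinearity is never differentiated, no vertex term appears, and there are no cases.
- On suitable spinors supported in one edge, $\mathcal D-\omega$ acts exactly as a Schrödinger operator. In a dual formulation, these spinors give the bound states together with a uniform bound on their action, with no need for the form domain, the spectral projections or a linking argument.

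**Remark 1.1.** Several ingredients are borrowed. Rescaling the lower component is classical, and is used to construct solutions by perturbation in [17, 9] and, on star graphs, in [4]. The dual method goes back to Clarke and Ekeland [8] and was applied to Dirac equations in, e.g., [15, 2]. The test spinors satisfy a form of the "kinetic balance" relation of quantum chemistry [19]. The intersection argument in the Appendix is that of Benci's pseudo-index theory [1].

The material is arranged in this way:

(i) Section 2 fixes the setting and states the results;

(ii) Section 3 constructs the bound states (Theorem 2.3);

(iii) Section 4 proves the nonrelativistic limit (Theorem 2.4), and can be read independently of Section 3;

(iv) Appendix A shows that the particular min-max states of [3] obey the same bound as those of Section 3.

## 2. Setting and main results

### 2.1. Metric graphs and functional setting

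Throughout, $\mathcal G$ is a connected noncompact metric graph with finitely many edges, each identified with an interval $[0,\ell_e]$ or with $[0,\infty)$. The union $\mathcal K$ of the bounded edges is assumed to be nonempty.

Lebesgue and Sobolev spaces are defined edge by edge, with no condition at the vertices, and we use the same symbols for functions and for spinors. We write $\|\cdot\|_r$ and $\|\cdot\|_{r,\mathcal K}$ for the norms of $L^r(\mathcal G)$ and $L^r(\mathcal K)$, and we set $(f|g):=\operatorname{Re}\int_{\mathcal G}\langle f,g\rangle\,dx$. Functions on $\mathcal K$ are extended by zero.

For $u,w\in H^1(\mathcal G)$ we consider the following conditions, imposed at every vertex $\mathrm v$:

$$u_e(\mathrm v)=u_{e'}(\mathrm v)\qquad\text{for all }e,e'\succ\mathrm v, \tag{3}$$

$$\sum_{e\succ\mathrm v}w_e(\mathrm v)_\pm=0. \tag{4}$$

Here $e\succ\mathrm v$ runs over the edge ends at $\mathrm v$, and $w_e(\mathrm v)_\pm$ is $w_e(0)$ at an initial end and $-w_e(\ell_e)$ at a final one. If $u$ satisfies (3) and $w$ satisfies (4), the boundary terms cancel at each vertex, so that

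$$\int_{\mathcal G}\big(u'\overline w+u\overline w{}'\big)\,dx=0. \tag{5}$$

### 2.2. The Dirac operator with Kirchhoff-type conditions

For $m,c>0$, the operator $\mathcal D$ acts by

$$\mathcal D\begin{pmatrix}u\\ v\end{pmatrix}=\begin{pmatrix}-icv'+mc^2u\\ -icu'-mc^2v\end{pmatrix}.$$

Its domain consists of the spinors $(u,v)^T\in H^1(\mathcal G)$ such that $u$ satisfies (3) and $v$ satisfies (4). The following facts are well known (see [5, 3, 6]); we include the short proof.

**Proposition 2.1.** *The operator $\mathcal D$ is self-adjoint and has no spectrum in $(-mc^2,mc^2)$. For $\omega$ in this interval, $R:=(\mathcal D-\omega)^{-1}$ is bounded from $L^2(\mathcal G)$ to $H^1(\mathcal G)$.*

*Proof.* The operator $T=-ic\,d/dx$, on the $H^1$ functions satisfying (3), is closed and densely defined. Test first with functions supported inside an edge, and then with functions that are nonzero at just one vertex. Together with (5), this shows that $T^*$ is $-ic\,d/dx$ on the $H^1$ functions satisfying (4). Hence

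$$\mathcal D=\begin{pmatrix}mc^2&T^*\\ T&-mc^2\end{pmatrix}$$

is self-adjoint. By (5) the mixed terms in $\|\mathcal D\psi\|_2^2$ cancel, so $\|\mathcal D\psi\|_2^2=c^2\|\psi'\|_2^2+m^2c^4\|\psi\|_2^2$. The remaining claims follow from this equality. ∎

### 2.3. Main results

**Definition 2.2.** A *bound state of the NLDE* of frequency $\omega$ is a nonzero $\psi\in\operatorname{dom}(\mathcal D)$ solving (1). A *bound state of the NLSE* of frequency $\lambda$ is a nonzero $u\in H^2(\mathcal G)$ solving (2) with Kirchhoff conditions, that is, $u$ satisfies (3) and $u'$ satisfies (4).

The action associated with (1) is

$$\mathcal L(\psi)=\frac12\big(\psi\,|\,(\mathcal D-\omega)\psi\big)-\frac1p\|\psi\|_{p,\mathcal K}^p .$$

At a bound state it takes the value

$$\mathcal L(\psi)=\Big(\frac12-\frac1p\Big)\|\psi\|_{p,\mathcal K}^p. \tag{6}$$

For $|\omega|<mc^2$ we use the positive parameters

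$$\delta:=mc^2-\omega,\qquad b:=\frac{mc^2+\omega}{c^2}.$$

**Theorem 2.3 (Existence and multiplicity).** *Let $p>2$. There are constants $C_N$, $N\ge1$, depending only on $N$, $p$ and $\mathcal G$, with the following property. For all $m,c>0$ and $|\omega|<mc^2$, the NLDE has bound states $\psi^{(N)}$ of frequency $\omega$ such that*

$$\|\psi^{(N)}\|_{p,\mathcal K}^{p-2}\le M_N:=C_N\Big(\delta+\frac1b\Big), \tag{7}$$

*and $\|\psi^{(N)}\|_{p,\mathcal K}\to\infty$ as $N\to\infty$.*

**Theorem 2.4 (Nonrelativistic limit).** *Let $p>2$, $m>0$ and $\lambda<0$. Assume that*

$$0<c_n\to\infty,\qquad |\omega_n|<mc_n^2,\qquad \omega_n-mc_n^2\to\frac{\lambda}{2m}. \tag{8}$$

*Let $\psi_n=(u_n,v_n)^T$ be bound states of the NLDE with frequency $\omega_n$ and speed of light $c_n$, such that*

$$\sup_n\|\psi_n\|_{p,\mathcal K}<\infty. \tag{9}$$

*Then $\|v_n\|_{H^1(\mathcal G)}=O(1/c_n)$ and, along a subsequence, $u_n\to u$ in $H^1(\mathcal G)$, where $u$ is a bound state of the NLSE of frequency $\lambda$.*

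*Condition (9) holds automatically if $N$ is fixed and each $\psi_n$ is either the state $\psi^{(N)}$ of Theorem 2.3, or any bound state at the $N$-th min-max level of [3].*

Theorem 2.4 contains the main theorem of [3]. Apart from the larger range of $p$, its wording differs from that of the arXiv version of [3] in two respects, and both changes are necessary.

**Remark 2.5 (The choice of the bound states).** In [3], the restriction to a min-max level of fixed index $N$ is made at the beginning of Section 4 and not in the statement. Some restriction is needed. By Theorem 2.3 one can choose $\psi_n$ with $\|\psi_n\|_{p,\mathcal K}\ge n$, and then no subsequence converges. Since every sequence that converges in $H^1(\mathcal G)$ satisfies (9), this condition is the weakest possible.

**Remark 2.6 (The limit frequency).** In [3] the limit in (8) is written as $\lambda/m$. Under that hypothesis Theorem 2.4 applies with $2\lambda$ in place of $\lambda$, so the limit has frequency $2\lambda$. The normalization (8), also used in [12], corrects this factor.

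## 3. Existence of infinitely many bound states

In this section $m$, $c$ and $\omega$ are fixed, and $q:=p/(p-1)\in(1,2)$. We take $f=(\mathcal D-\omega)\psi$, which is supported in $\mathcal K$, as the unknown. All spaces are regarded as real vector spaces.

### 3.1. Preliminary results

**Lemma 3.1.** *The map $f\mapsto(Rf)|_{\mathcal K}$, defined on $L^2(\mathcal K)$, extends to a compact operator $R_{\mathcal K}:L^q(\mathcal K)\to L^\infty(\mathcal K)$, and $(f|R_{\mathcal K}g)=(g|R_{\mathcal K}f)$.*

*Proof.* Let $f\in L^2(\mathcal K)$ and $\psi=Rf$. By Proposition 2.1,

$$\|\psi\|_2^2=(f|R\psi)\le\|f\|_q\|R\psi\|_{p,\mathcal K}\le C\|f\|_q\|\psi\|_2 .$$

Since $-ic\sigma_1\psi'=f+(\omega-mc^2\sigma_3)\psi$ and $q<2$, it follows that $\|\psi\|_{W^{1,q}(\mathcal K)}\le C\|f\|_q$. As $q>1$, the embedding of $W^{1,q}(\mathcal K)$ in $L^\infty(\mathcal K)$ is compact. We conclude by density and by the symmetry of $R$. ∎

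The next lemma defines the constants $C_N$ of (7).

**Lemma 3.2.** *For every $N\ge1$ there exist $C_N=C_N(p,\mathcal G)$ and an $N$-dimensional space $Z_N\subset\operatorname{dom}(\mathcal D)$ of spinors supported in $\mathcal K$ such that*

$$\|f\|_q^2\le M_N\,(f|\zeta)\qquad\text{for all }\zeta\in Z_N,\quad f=(\mathcal D-\omega)\zeta. \tag{10}$$

*Proof.* Fix a bounded edge $e$ and an $N$-dimensional space $W\subset C_0^\infty((0,\ell_e),\mathbb R)$. Let $Z_N$ consist of the spinors

$$\zeta=\begin{pmatrix}\eta\\ -i\eta'/(bc)\end{pmatrix},\quad\eta\in W,\qquad\text{for which}\qquad f=\begin{pmatrix}\delta\eta-\eta''/b\\ 0\end{pmatrix}.$$

Both $\|\eta\|_2$ and $\|\eta'\|_2$ are norms on the finite-dimensional space $W$. So, if $\mu$ denotes the smaller of the two, then $\|\eta\|_q^2$ and $\|\eta''\|_q^2$ are at most $C_N\mu^2$, with $C_N$ depending only on $W$ and $q$. Therefore

$$\|f\|_q^2\le C_N\Big(\delta+\frac1b\Big)^2\mu^2\le M_N\Big(\delta\|\eta\|_2^2+\frac1b\|\eta'\|_2^2\Big)=M_N(f|\zeta).\qquad∎$$

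### 3.2. Existence and multiplicity of the bound states

Let $E$ be a real Banach space. The *genus* $\gamma(A)$ of a closed symmetric set $A\subset E\setminus\{0\}$ is the least $k$ for which there is an odd continuous map $A\to\mathbb R^k\setminus\{0\}$, with $\gamma(\emptyset)=0$. A sphere centered at $0$ in an $N$-dimensional subspace has genus $N$. We use the following classical result.

**Clark's theorem** ([7, 14]; see also [16]). *Let $\Psi\in C^1(E,\mathbb R)$ be even and bounded below, with $\Psi(0)=0$, and let it satisfy the Palais–Smale condition. Suppose that $d_N:=\inf_{\gamma(A)\ge N}\sup_A\Psi<0$ for every $N\ge1$. Then each $d_N$ is a critical value of $\Psi$, and $d_N\to0$.*

*Proof of Theorem 2.3.* On $E=L^q(\mathcal K,\mathbb C^2)$ define

$$\Psi(f):=\frac14\|f\|_q^4-\frac12(f|R_{\mathcal K}f).$$

This functional is even, of class $C^1$, bounded below and coercive. Its differential is $J(f)-R_{\mathcal K}f\in L^p(\mathcal K)$, where

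$$J(f):=\|f\|_q^{4-q}|f|^{q-2}f,\qquad\|J(f)\|_p=\|f\|_q^3 .$$

The map $J:L^q(\mathcal K)\to L^p(\mathcal K)$ is a homeomorphism, with inverse $g\mapsto\|g\|_p^{4/3-p}|g|^{p-2}g$ (and $0\mapsto0$).

A Palais–Smale sequence $(f_k)$ is bounded, by coercivity. By Lemma 3.1, $J(f_k)=R_{\mathcal K}f_k+o(1)$ converges along a subsequence, and hence so does $f_k$. Thus the Palais–Smale condition holds.

Next, consider the sphere $\|f\|_q^2=1/M_N$ in the $N$-dimensional space $(\mathcal D-\omega)Z_N$. On it, (10) gives $\Psi\le-1/(4M_N^2)$. By Clark's theorem, $\Psi$ has critical values

$$d_N\le-\frac1{4M_N^2},\qquad d_N\to0. \tag{11}$$

Let $f$ be a critical point at level $d_N$, so that $J(f)=R_{\mathcal K}f$. Pairing with $f$ gives $d_N=-\frac14\|f\|_q^4$. Since $R_{\mathcal K}f$ is bounded, so is $f$. Hence $f\in L^2(\mathcal K)$, and $Rf\in\operatorname{dom}(\mathcal D)$ coincides with $J(f)$ on $\mathcal K$. Consequently

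$$\chi_{\mathcal K}|Rf|^{p-2}Rf=\|f\|_q^{3p-4}f .$$

Set $\psi^{(N)}:=tRf$, where $t>0$ is given by $t^{p-2}=\|f\|_q^{4-3p}$. Then $\psi^{(N)}$ solves (1), and

$$\|\psi^{(N)}\|_{p,\mathcal K}^{p-2}=t^{p-2}\|f\|_q^{3(p-2)}=\|f\|_q^{-2}=(-4d_N)^{-1/2}.$$

Both claims now follow from (11). ∎

## 4. Nonrelativistic limit of solutions

Assume (8) and (9). The parameters corresponding to $c_n$ and $\omega_n$ satisfy

$$\delta_n\to\delta_\infty:=-\frac{\lambda}{2m}>0,\qquad b_n=2m-\frac{\delta_n}{c_n^2}\to2m. \tag{12}$$

Set

$$w_n:=ic_nv_n,\qquad V_n:=\chi_{\mathcal K}|\psi_n|^{p-2}\ge0 .$$

Then $u_n$ satisfies (3), $w_n$ satisfies (4), and equation (1) reads

$$u_n'=\big(b_n+c_n^{-2}V_n\big)w_n,\qquad w_n'=(\delta_n-V_n)u_n. \tag{13}$$

Inserting (13) in (5), we obtain the identity on which the proof rests:

$$\int_{\mathcal G}\big(b_n+c_n^{-2}V_n\big)|w_n|^2\,dx+\delta_n\int_{\mathcal G}|u_n|^2\,dx=\int_{\mathcal K}V_n|u_n|^2\,dx. \tag{14}$$

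### 4.1. $H^1$-boundedness of the rescaled bound states

**Lemma 4.1.** *The sequences $(u_n)$ and $(w_n)$ are bounded in $H^1(\mathcal G)$. Moreover, $\|V_n\|_\infty\ge\delta_n$.*

*Proof.* The right-hand side of (14) is at most $\|\psi_n\|_{p,\mathcal K}^p$. By (9) and (12), $u_n$ and $w_n$ are therefore bounded in $L^2(\mathcal G)$.

On $\mathcal K$, the nonlinear terms of (13) satisfy

$$V_n|u_n|\le|\psi_n|^{p-1},\qquad c_n^{-2}V_n|w_n|\le c_n^{-1}|\psi_n|^{p-1},$$

so they are bounded in $L^1(\mathcal K)$ by (9). Thus $u_n$ and $w_n$ are bounded in $W^{1,1}(\mathcal K)$, and hence in $L^\infty(\mathcal K)$. It follows that $V_n$ is uniformly bounded. Then (13) shows that $u_n'$ and $w_n'$ are bounded in $L^2(\mathcal G)$.

Finally, $u_n\not\equiv0$, since otherwise (14) would give $\psi_n\equiv0$. By (14) again, $\delta_n\|u_n\|_2^2\le\|V_n\|_\infty\|u_n\|_2^2$, which is the last claim. ∎

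### 4.2. Passage to the limit

*Proof of Theorem 2.4.* By Lemma 4.1, $\|v_n\|_{H^1}=c_n^{-1}\|w_n\|_{H^1}=O(1/c_n)$. Along a subsequence, $u_n\to u$ and $w_n\to w$ weakly in $H^1(\mathcal G)$ and uniformly on $\mathcal K$. In particular,

$$V_n\to V:=\chi_{\mathcal K}|u|^{p-2}\qquad\text{uniformly}.$$

Lemma 4.1 then gives $\|V\|_\infty\ge\delta_\infty>0$, so $u\not\equiv0$.

Conditions (3) and (4) are preserved under weak convergence in $H^1(\mathcal G)$, and (13) becomes

$$u'=2m\,w,\qquad w'=(\delta_\infty-V)u. \tag{15}$$

Hence $u\in H^2(\mathcal G)$ satisfies the Kirchhoff conditions, and $-u''-2mVu=-2m\delta_\infty u=\lambda u$. That is, $u$ is a bound state of the NLSE.

To prove strong convergence, pass to the limit in (14), and then insert (15) in (5). This gives

$$\lim_{n\to\infty}\big(2m\|w_n\|_2^2+\delta_\infty\|u_n\|_2^2\big)=\int_{\mathcal K}V|u|^2\,dx=2m\|w\|_2^2+\delta_\infty\|u\|_2^2 .$$

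Weak convergence and convergence of these Hilbert norms imply that $u_n\to u$ and $w_n\to w$ in $L^2(\mathcal G)$. By the first equation in (13), $u_n'\to2mw=u'$ in $L^2(\mathcal G)$. Thus $u_n\to u$ in $H^1(\mathcal G)$.

It remains to check the last assertion of the theorem. For fixed $N$, the numbers $C_N(\delta_n+1/b_n)$ are bounded, by (12). So (9) follows from (7) for the states of Theorem 2.3, and from Proposition A.1 below for those of [3]. ∎

## Appendix A. The min-max levels of the action

This appendix is needed only to apply Theorem 2.4 to the very states selected in [3]. We recall how their levels are defined, and we estimate them directly from the definition.

Let $Y=\operatorname{dom}(|\mathcal D|^{1/2})=Y^+\oplus Y^-$ be the splitting into the positive and negative spectral subspaces of $\mathcal D$, with projections $P^\pm$. Let $Q$ be the quadratic form of $\mathcal D-\omega$ on $Y$, so that $Q\le0$ on $Y^-$. The action $\mathcal L=\frac12Q-\frac1p\|\cdot\|_{p,\mathcal K}^p$ is continuous on $Y$, because $Y$ embeds in $H^{1/2}$ on each edge.

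The definition in [3, Section 3.2] involves the following data:

- numbers $r,\rho>0$ such that $\mathcal L\ge\rho$ on $S_r^+:=Y^+\cap\partial B_r$, where $B_r$ is the open ball of radius $r$ in $Y$;
- a flow $(h_t)_{t\in\mathbb R}$ of odd homeomorphisms of $Y$, along which $\mathcal L$ is nondecreasing, of the form $h_t=\Lambda_t+K_t$, with $\Lambda_t$ an isomorphism preserving $Y^\pm$ and $K_t$ a compact map.

Let $\mathcal F_N$ be the family of closed symmetric sets $X\subset Y\setminus\{0\}$ such that $\gamma(h_t(S_r^+)\cap X)\ge N$ for all $t\ge0$. The $N$-th level is

$$\alpha_N:=\inf_{X\in\mathcal F_N}\sup_X\mathcal L .$$

**Proposition A.1.** *For any such data, $\alpha_N\le\big(\frac12-\frac1p\big)M_N^{p/(p-2)}$. Hence, by (6), every bound state $\psi$ at level $\alpha_N$ satisfies $\|\psi\|_{p,\mathcal K}^{p-2}\le M_N$.*

We use Borsuk's theorem for the Leray–Schauder degree [10, §8]. Let $U$ be a bounded open symmetric neighborhood of $0$ in a Banach space, and let $\Theta$ be an odd compact perturbation of the identity on $\overline U$ with no zero on $\partial U$. Then the degree of $\Theta$ at $0$ is odd, and so $\Theta(U)$ contains a neighborhood of $0$.

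*Proof.* By (10), $Q>0$ on $Z_N\setminus\{0\}$. Hence $Z_N\cap Y^-=\{0\}$, and

$$F:=Y^-\oplus Z_N=Y^-\oplus P^+Z_N,\qquad\dim P^+Z_N=N.$$

*Step 1: the bound on $F$.* Let $\psi\in F$. Choose $\zeta\in Z_N$ with $\psi-\zeta\in Y^-$, and let $f=(\mathcal D-\omega)\zeta$. Then

$$0\ge Q(\psi-\zeta)=Q(\psi)-2(f|\psi)+(f|\zeta).$$

Since $f$ is supported in $\mathcal K$, Young's inequality and (10) give

$$\mathcal L(\psi)\le(f|\psi)-\frac1p\|\psi\|_{p,\mathcal K}^p-\frac12(f|\zeta)\le\frac{\|f\|_q^q}{q}-\frac{\|f\|_q^2}{2M_N}\le\Big(\frac12-\frac1p\Big)M_N^{p/(p-2)}.$$

The last inequality is obtained by maximizing over the value of $\|f\|_q$.

*Step 2: the set $X:=F\cap\{\mathcal L\ge\rho\}$ belongs to $\mathcal F_N$.* This set is closed and symmetric, and does not contain $0$. Fix $t\ge0$. Since $\mathcal L\ge\rho$ on $h_t(S_r^+)$,

$$A:=h_t(S_r^+)\cap X=h_t(S_r^+)\cap F .$$

Suppose that $\gamma(A)<N$, and let $H$ be a hyperplane of $P^+Z_N$. Then there is an odd continuous map from $A$ to the unit sphere of $H$. Extending it by Tietze's theorem and taking the odd part, we get a bounded odd continuous map $g:F\to H$ with no zero on $A$. (If $A$ is empty, take $g=0$.) Define

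$$\Theta(\psi):=\Lambda_{-t}^{-1}P^-h_{-t}(\psi)+g(\psi)=\psi-P^+\psi+\Lambda_{-t}^{-1}P^-K_{-t}(\psi)+g(\psi).$$

This is an odd compact perturbation of the identity of $F$, with values in the proper subspace $Y^-\oplus H$. By Borsuk's theorem, it vanishes at some point $\psi$ on the boundary of $U:=F\cap h_t(B_r)$, which is a bounded open symmetric neighborhood of $0$ in $F$. At this point

$$h_{-t}(\psi)\in\partial B_r,\qquad P^-h_{-t}(\psi)=0,\qquad g(\psi)=0 .$$

The first two conditions say that $\psi\in A$, which contradicts the third. Hence $X\in\mathcal F_N$, and Step 1 gives the claim. ∎

**Remark A.2.** When the flow is built with a cut-off, $\Lambda_t$ may depend on the point, through a bounded, even and continuous scalar parameter. The map $\Theta$ is then still an odd compact perturbation of the identity, and the proof is unchanged.
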